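# Finite ergodic index by reflection: a short proof of Danilenko's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilenko proved that every countable abelian group with an element of infinite order has, for each $k\ge1$, a rigid funny rank-one infinite measure preserving action of ergodic index $k$. We give a simpler proof. Ergodicity of the $k$-fold products follows, without estimates, from reflecting a simple random walk. Non-ergodicity of the next power follows from a congruence modulo 3. The same method gives Danilenko's mixing and asymmetric examples.

## 1. Introduction

Let $G$ be a countable abelian group with an element of infinite order. Let $T=(T_g)_{g\in G}$ be a measure preserving action on a standard $\sigma$-finite space $(X,\mu)$. For $\varepsilon\in\{\pm1\}^m$, write $T^\varepsilon$ for the action $g\mapsto T_{\varepsilon_1g}\times\dots\times T_{\varepsilon_mg}$. Write $T^{(m)}$ when all signs are $+1$. The action $T$

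- has *ergodic index* $k$ if $T^{(k)}$ is ergodic and $T^{(k+1)}$ is not;
- is *rigid* if there are $g_n\to\infty$ with $\mu(T_{g_n}A\,\triangle\,A)\to0$ whenever $\mu(A)<\infty$;
- is *mixing* if $\mu(T_gA\cap A)\to0$ as $g\to\infty$ whenever $\mu(A)<\infty$;
- is *conservative* if it has no wandering set of positive measure;
- has *funny rank one* if there are finite sets $F_n\subset G$ and sets $B_n$ of finite measure such that, for each $n$, the sets $T_sB_n$ $(s\in F_n)$ are disjoint, and their unions approximate every set of finite measure as $n\to\infty$. It has *rank one* if moreover $G=\mathbb Z^d$ and the $F_n$ are cubes.

Our aim is the main theorem of [D], Theorem 0.1 there.

**Theorem A.** *For every $k\ge1$ there is a rigid funny rank-one infinite measure preserving $G$-action $T$ of ergodic index $k$ such that $T^\varepsilon$ is ergodic for all $\varepsilon\in\{\pm1\}^k$. If $G=\mathbb Z^d$, then $T$ can be taken of rank one.*

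Sections 2–4 contain the whole proof. Section 5 uses the same lemmas to prove the two companion results, Theorems 0.2 and 0.3 of [D].

**Theorem B.** *Theorem A holds with "mixing" in place of "rigid", and with $T^{(k+1)}$ conservative and $T^{(k+2)}$ not conservative.*

**Theorem C.** *There is a funny rank-one infinite measure preserving $G$-action $T$ of ergodic index 2 such that $T\times T^{-1}$ is conservative but not ergodic and $T^{(3)}$ is not conservative. If $G=\mathbb Z^d$, then $T$ can be taken of rank one.*

### Previous work

Kakutani and Parry [KP] found Markov shifts of every finite ergodic index. Adams and Silva [AS] found rank-one transformations of every finite ergodic index with all Cartesian powers conservative. Clancy et al. [C] found rank-one transformations with $T\times T$ ergodic and $T\times T^{-1}$ not ergodic. Danilenko [D] shortened the arguments of [AS] and [C] and proved Theorems A–C.

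For $G=\mathbb Z$, Loh, Silva and Athiwaratkun [LSA] later gave a general sufficient condition for ergodicity of $T^\varepsilon$. They used it to prescribe both the ergodic and the conservative index. Danilenko's proof is the simplest earlier proof of Theorem A that I know, and the only one in this generality.

### What is new

The contribution is the proof, which is simpler in three respects.

1. **Ergodicity needs no estimates.** The earlier proofs move *part* of one product of tower levels into another. They then need a density-point argument, together with either a lower bound for that part ([D], [LSA]) or two mixing lemmas ([AS]). We move the *whole* of one product onto the other, so none of these steps is needed.

2. **One pattern serves for all $k$ and all signs.** Maps defined on whole products can be composed, so it suffices to correct a single coordinate. This removes the $(k+1)$-point patterns of [D], their enumeration by $G^k$, and the separate treatment of mixed signs. It also avoids the multi-stage matching of [LSA]. Our $n$-th tower contains $r_n$ copies of the previous one, placed at
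$$f_n,\ a_n,\ 2a_n,\ 5a_n,\ 8a_n,\ 11a_n,\ \dots$$
Here $f_n$ runs through $G$ and $a_n$ is large. The number $k$ enters only through $r_n\approx n^{1/k}$.

3. **Non-ergodicity comes from an explicit invariant.** The two-scale separation condition of [D] is replaced by one large parameter and a congruence modulo 3.

The proof also covers torsion groups of unbounded exponent, such as $\mathbb Q/\mathbb Z$; see the final remark.

Several ideas are borrowed. Hiding a small irregular pattern in a long progression, the threshold $\sum r_n^{-m}$, and comparing expansions from the highest stage downwards come from [AS] and [D]. Two slightly different gaps are Chacon's device, also used in [LSA]. The reflection is a form of the Mineka coupling of random walks [M], [L]. In Section 5, the use of distinct differences, antipodal pairs and label swaps follows [D].

Beyond basic measure theory, we use only the second Borel–Cantelli lemma and the fact that simple random walk on $\mathbb Z$ almost surely visits both $1$ and $-1$.

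## 2. The construction

We use ordinary cutting and stacking, in the $(C,F)$ form of del Junco and Danilenko.

Enumerate $G=\{g_0,g_1,\dots\}$. For $n\ge1$ put $f_n=g_i$, where $2^i$ is the largest power of 2 dividing $n$. Thus each element of $G$ equals $f_n$ along an infinite arithmetic progression of indices $n$.

The input is a sequence of finite sets $J_n\subset\mathbb Z$ of *labels*, with $r_n=|J_n|\ge2$. Some labels are declared *marked*.

Start with $F_0=\{0,f_1\}$. Given a finite set $F_{n-1}\supset\{0,f_n\}$, put $K_n=F_{n-1}+F_{n-1}$ and choose $a_n\in G$ with
$$ta_n\notin K_n+K_n-K_n-K_n\quad\text{for all integers }t\ne0.\tag{1}$$
Any sufficiently large multiple of an element of infinite order will do. For $j\in J_n$ put
$$c_n(j)=\begin{cases}ja_n+f_n&\text{if $j$ is marked,}\\ ja_n&\text{otherwise.}\end{cases}$$
The sets $F_{n-1}+c_n(j)\subset ja_n+K_n$ are pairwise disjoint by (1). Let $F_n$ be any finite set that contains $F_{n-1}$, $f_{n+1}$ and $K_n+c_n(J_n)$ and has at least $nr_1\cdots r_n$ elements. If $G=\mathbb Z^d$, take a cube. The sets $F_n$ increase to $G$.

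Give
$$X_n=F_n\times J_{n+1}\times J_{n+2}\times\cdots$$
the product measure in which each element of $F_n$ has mass $1/(r_1\cdots r_n)$ and each $J_l$ carries the uniform probability. Embed $X_{n-1}$ in $X_n$ by $(s,j,\dots)\mapsto(s+c_n(j),\dots)$. These embeddings preserve measure. Their increasing union $(X,\mu)$ is nonatomic, and it has infinite measure since $\mu(X_n)\ge n$.

Define $T_g(s,\dots)=(s+g,\dots)$, computed in any $X_n$ for which $s+g\in F_n$. This condition holds as soon as the point lies in $X_{n-1}$ and $g\in F_{n-1}$. We obtain a measure preserving action of $G$.

Let $B_n=\{0\}\times J_{n+1}\times\cdots\subset X_n$. The *$n$-levels* $T_sB_n$ $(s\in F_n)$ partition $X_n$. Each $n$-level is a union of $(n+1)$-levels, and every cylinder set is a finite union of levels. So $T$ has funny rank one, and rank one if $G=\mathbb Z^d$.

Put $B=B_0$. Then $\mu(B)=1$, and the translates of $B$ cover $X$, since each level is a translate of a subset of $B$.

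A point $x\in B_N$ is a sequence of labels $(x_n)_{n>N}$, which are independent and uniform under the normalized measure. Its first coordinate in $X_n$ is $\sum_{N<l\le n}c_l(x_l)$. Write $d_n(x,y)=c_n(y_n)-c_n(x_n)$. Then, for $x,y\in B_N$,
$$y=T_gx\iff x_n=y_n\text{ for all large }n\text{, and }g=\sum_{n>N}d_n(x,y).\tag{2}$$

On $X^m$ we use the measure $\nu=\mu^m$ and the $G^m$-action $S_v=T_{v_1}\times\dots\times T_{v_m}$. Thus $T^\varepsilon$ is the action of the subgroup
$$H_\varepsilon=\{(\varepsilon_1g,\dots,\varepsilon_mg):g\in G\}.$$
A point $x=(x^1,\dots,x^m)\in B_N^m$ has label vectors $x_n=(x_n^1,\dots,x_n^m)\in J_n^m$, to which we apply $c_n$ coordinatewise.

## 3. Two lemmas

Let $H$ be a subgroup of $G^m$. Call $v\in G^m$ *admissible* if for every $n$ there are disjoint, possibly empty, sets $U_n,U_n'\subset J_n^m$ and a bijection $u\mapsto u'$ from $U_n$ to $U_n'$ such that
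$$c_n(u)-c_n(u')\in v+H\quad(u\in U_n),\qquad \sum_n |U_n|\,r_n^{-m}=\infty .$$

**Lemma 1 (reflection).** *If the admissible vectors generate $G^m$, then $H$ acts ergodically on $X^m$.*

*Proof.* Fix $N$ and an admissible $v$, and put $Q=B_N^m$. Say that $x\in Q$ steps up at stage $n>N$ if $x_n\in U_n$, and steps down if $x_n\in U'_n$. By Borel–Cantelli, almost every $x$ makes infinitely many steps. Given the stages at which the steps occur, their directions are independent fair coin tosses. So the steps form a simple random walk from $0$, which almost surely visits both $1$ and $-1$.

Define $\rho(x)$ by reversing every step, through the exchange $u\leftrightarrow u'$, up to and including the first arrival at $1$. Then $\rho$ is a bijection between conull subsets of $Q$: its inverse reverses every step up to and including the first arrival at $-1$.

The reversed steps include exactly one more up-step than down-steps. By (2), $\rho(x)=S_{h-v}x$ for some $h=h(x)\in H$. Thus $S_v\rho$ maps $Q$ bijectively onto $S_vQ$, modulo null sets, and on each of countably many measurable pieces it is the action of an element of $H$. Hence
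$$\nu(A\cap Q)=\nu(A\cap S_vQ)$$
for every $H$-invariant set $A$.

Every translate $S_{-w}A$ is also $H$-invariant. So the function $w\mapsto\nu(A\cap S_wQ)$ has each admissible vector as a period, and is therefore constant. Thus $A$ occupies the same proportion $\theta$ of every product of $N$-levels. Such a product is a disjoint union of products of $(N+1)$-levels, so $\theta$ does not depend on $N$.

These products cover $X^m$ and generate its $\sigma$-algebra, and any two are nested or disjoint. Hence $1_A=\theta$ almost everywhere, so $A$ is null or conull. ∎

**Lemma 2.** *Let $x,y,x',y'\in B$ satisfy $y=T_gx$ and $y'=T_gx'$. If $d_l(x,y)=d_l(x',y')$ for all $l>n$, then $y_n-x_n=y'_n-x'_n$.*

*Proof.* For $z\in B$ put $\sigma(z)=\sum_{l\le n}c_l(z_l)$, so that $\sigma(z)\in z_na_n+K_n$. By (2), $\sigma(y)-\sigma(x)=\sigma(y')-\sigma(x')$. Hence $(y_n-x_n-y'_n+x'_n)a_n\in K_n+K_n-K_n-K_n$, and (1) applies. ∎

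## 4. Proof of Theorem A

Let $J_n$ consist of the first $r_n=\lceil n^{1/k}\rceil+2$ elements of
$$J=\{0,1\}\cup\{2,5,8,11,\dots\},$$
and mark only the label $0$. Along any infinite arithmetic progression, $\sum r_n^{-m}$ diverges for $m\le k$ and converges for $m>k$. We also have
$$q,t\in J,\quad q\ge2,\quad t\ge1\quad\Longrightarrow\quad q+t\notin J,\tag{3}$$
because $q\equiv2$ and $t\not\equiv0\pmod 3$.

**$T$ is rigid.** All but three labels $j\in J_n$ satisfy $j+3\in J_n$ and $c_n(j+3)=c_n(j)+3a_n$. By (2), for $n>N$,
$$\mu(T_{3a_n}B_N\,\triangle\,B_N)\le 6\mu(B_N)/r_n\longrightarrow0.$$
The convergence passes to all levels by translation, and to all sets of finite measure by approximation. Also $3a_n\to\infty$, since $3a_n\notin F_{n-1}$.

**$T^\varepsilon$ is ergodic for every $\varepsilon\in\{\pm1\}^k$.** By Lemma 1, it suffices to show that a vector with an arbitrary $f\in G$ in one coordinate and zeros elsewhere is admissible for $H_\varepsilon$. Permuting coordinates and using $H_\varepsilon=H_{-\varepsilon}$, we may assume that the vector is $v=(f,0,\dots,0)$ and that $\varepsilon_1=1$.

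Let $u^1=0$. For $i>1$, let $u^i=1$ if $\varepsilon_i=1$ and $u^i=2$ if $\varepsilon_i=-1$. Then $u'=u+\varepsilon$ lies in $\{1,2\}^k$, and whenever $f_n=f$,
$$c_n(u)-c_n(u')=v-(\varepsilon_1a_n,\dots,\varepsilon_ka_n)\in v+H_\varepsilon.$$
Take $U_n=\{u\}$ and $U'_n=\{u'\}$ for these $n$, and empty sets otherwise. Since $\sum_{f_n=f}r_n^{-k}=\infty$, the vector $v$ is admissible.

**$T^{(m)}$ is not ergodic for $m=k+1$.** For $x\in B^m$ define the *spread* $\Delta_n(x)=\max_ix^i_n-\min_ix^i_n$, and put
$$W=\{x\in B^m:\ \Delta_n(x)\ne1\text{ for all }n\}.$$
Let $p_n\in(0,1)$ be the probability that $\Delta_n=1$. This event forces all $m$ labels into $\{0,1,2\}$, so $p_n\le(3/r_n)^m$ is summable. Therefore $\nu(W)=\prod(1-p_n)$ lies strictly between $0$ and $1$.

Let $x\in W$ and $y=T^{(m)}_gx\in B^m$. We claim that $\Delta_n(y)=\Delta_n(x)$ for every $n$. It then follows that the invariant set $\bigcup_gT_g^{(m)}W$ meets $B^m$ exactly in $W$, so it is neither null nor conull.

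We prove the claim by downward induction on $n$, together with the assertion that $d_n(x^i,y^i)$ does not depend on $i$. Both hold for large $n$, where $x_n=y_n$. Suppose they hold at all stages above $n$. By Lemma 2 there is an integer $t$ with $y_n^i=x_n^i+t$ for all $i$. So $\Delta_n(y)=\Delta_n(x)$.

If $t=0$ or $\Delta_n(x)=0$, then clearly $d_n(x^i,y^i)$ does not depend on $i$. Otherwise the two sets of labels are, in some order, $P$ and $P+|t|$, where $\max P-\min P\ge2$. If $0\in P$, then $|t|$, $\max P$ and $\max P+|t|$ all lie in $J$, contrary to (3). So neither set contains the marked label $0$, and $d_n(x^i,y^i)=ta_n$ for all $i$.

This completes the induction and proves Theorem A. ∎

## 5. The companion theorems

The next lemma holds for any choice of labels and marks.

**Lemma 3.**

(a) *Let $g\ne0$ and $B\cap T_{-g}B\ne\emptyset$. There are a stage $n=n(g)$ and an integer $t\ne0$ such that $g\in F_n-F_n$ and $(T_gx)_n=x_n+t$ for all $x\in B\cap T_{-g}B$.*

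(b) *Suppose that $r_n\to\infty$ and that, for every $n$, each nonzero integer is a difference of elements of $J_n$ in at most two ways. Then $T$ is mixing.*

(c) *Let $H$ be a subgroup of $G^m$. If the $H$-orbit of almost every $x\in B^m$ contains infinitely many points of $B^m$, then $H$ acts conservatively.*

*Proof.* (a) For $x\in B\cap T_{-g}B$, consider the last stage $n$ at which $x$ and $T_gx$ differ. Then $g\in F_n-F_n$ by (2). Given two such points, apply Lemma 2 at the larger of their two stages. The two label changes there are equal, and one of them is nonzero. So both the stage and the change are independent of $x$.

(b) For $g$ as in (a), we have $\mu(B\cap T_{-g}B)\le2/r_{n(g)}$. Since the sets $F_n-F_n$ are finite, $n(g)\to\infty$ as $g\to\infty$. Thus $\mu(B\cap T_{-g}B)\to0$. Mixing follows, because any set of finite measure is covered, up to arbitrarily small measure, by finitely many translates of $B$.

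(c) Suppose $W$ is wandering and has positive measure. After translating it by some $S_v$ and shrinking it, we may assume $W\subset B^m$. Then
$$\int_W\sum_{h\in H}1_{B^m}(S_hx)\,d\nu(x)=\sum_{h\in H}\nu(S_hW\cap B^m)\le1,$$
although the integrand is infinite almost everywhere. ∎

### Proof of Theorem B

Keep $r_n$ and the marked label $0$ from Section 4, but let $J_n$ consist of the first $r_n$ elements of
$$\{0,1\}\cup\{2,8,32,128,\dots\}.$$
The ergodicity and non-ergodicity arguments of Section 4 used only that $\{0,1,2\}\subset J_n\subset J$ and $|J_n|=r_n$. They therefore apply unchanged.

**Mixing.** The difference $1$ occurs twice in $J_n$, and each difference $\ge2$ occurs at most once. Indeed, if $p<q$ are labels and $q\ge8$, then $q-p\in[3q/4,q]$. These intervals are disjoint from one another and from $\{1,2\}$. So Lemma 3(b) applies.

**$T^{(k+1)}$ is conservative.** On $B^{k+1}$, the independent events $\Delta_n=0$ have probabilities $r_n^{-k}$. So almost surely infinitely many of them occur. At each such stage, replacing the common label by another gives a new point of the orbit in $B^{k+1}$. Apply Lemma 3(c).

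**$T^{(k+2)}$ is not conservative.** On $B^{k+2}$, the probability of $\Delta_n\le1$ is less than $1$ and at most $r_n^{-k-1}+(3/r_n)^{k+2}$, which is summable. So
$$W=\{x\in B^{k+2}:\Delta_n(x)\ge2\text{ for all }n\}$$
has positive measure. Suppose $x\in W$ returns to $B^{k+2}$ under some $g\ne0$. By Lemma 3(a), all its labels at some stage $n$ move by the same $t\ne0$. Then the difference $\Delta_n(x)\ge2$ occurs twice in $J_n$, which is impossible. So $W$ is wandering. ∎

### Proof of Theorem C

Take $J_n=\{\pm5^i:1\le i\le2n^2\}$, so that $r_n=4n^2$. Mark the labels $5^i$ with $i\le n^2$. Base-5 expansions with digits $-2,\dots,2$ are unique, so
$$\text{a nonzero sum }p+q\text{ of labels determines the unordered pair }\{p,q\}.\tag{4}$$
Since $J_n=-J_n$, each nonzero integer is a difference of labels in at most two ways.

**$T\times T$ is ergodic.** Let $v=(v_1,v_2)\in G^2$. For each $n$ with $f_n=v_1-v_2$, let $U_n$ consist of the pairs $u=(p,q)$ of positive labels with $p$ marked and $q$ unmarked, and put $u'=(-q,-p)$. Then $|U_n|r_n^{-2}=1/16$ and
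$$c_n(u)-c_n(u')=\big((p+q)a_n+f_n,\ (p+q)a_n\big)\in v+H_{(1,1)}.$$
Take $U_n=\emptyset$ for the other $n$. Every $v$ is thus admissible, and Lemma 1 applies.

**$T\times T^{-1}$ is not ergodic.** The set
$$W=\{x\in B^2:x^1_n+x^2_n\ne0\text{ for all }n\}$$
has measure $\prod(1-1/r_n)\in(0,1)$. Let $x\in W$ and $y=(T_gx^1,T_{-g}x^2)\in B^2$. As in Section 4, it suffices to show that $y\in W$.

We show by downward induction that $d_n(x^1,y^1)=d_n(y^2,x^2)$. This holds for large $n$. If it holds above $n$, then Lemma 2, applied to $y^1=T_gx^1$ and $x^2=T_gy^2$, gives
$$y_n^1+y_n^2=x_n^1+x_n^2\ne0.$$
By (4), $\{y^1_n,y^2_n\}=\{x^1_n,x^2_n\}$, which gives the assertion at $n$. The displayed relation therefore holds for every $n$, so $y\in W$.

**$T\times T^{-1}$ is conservative.** Almost every $x\in B^2$ has $x^1_n\ne x^2_n$ for infinitely many $n$. By (2), swapping the two labels at such a stage gives a new point of the orbit in $B^2$. Apply Lemma 3(c).

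**$T^{(3)}$ is neither conservative nor ergodic.** The points of $B^3$ with three distinct labels at every stage form a set of measure $\prod(1-1/r_n)(1-2/r_n)>0$. If one of them returned to $B^3$ under some $g\ne0$, Lemma 3(a) would express a nonzero integer as a difference of labels in three ways. So this set is wandering. Splitting it into two parts of positive measure and taking their orbits gives two disjoint invariant sets of positive measure. ∎

**Remark.** Theorems A–C hold for every countable abelian group of unbounded exponent. An element of infinite order was used only to obtain (1), and (1) was used only for $0<|t|\le L$, where $L=2(\max J_n-\min J_n)$. If $G$ has unbounded exponent, the subgroup $\{L!\,g:g\in G\}$ is infinite. Choose $a_n$ so that $L!\,a_n$ avoids the finitely many elements $(L!/t)z$ with $0<|t|\le L$ and $z\in K_n+K_n-K_n-K_n$. Then (1) holds in the required range.
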